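\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\title{Smaller universal families for submodular maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-element set is universal with factor $\alpha$ if every nonnegative submodular function attains a fraction $\alpha$ of its maximum on some member of the family. No family of subexponential size has a constant factor above $1/4$. Adamczyk, Ueltzen and Vondr\'ak recently reached $1/4-\eps$ with $n^{O(\eps^{-2}\log(1/\eps))}$ sets by rounding one Gaussian vector, and an exponent close to $\eps^{-2}$ is inherent in that method. We show that it is not inherent in the problem: for every $\eps$ and all large $n$, there is a family with factor $1/4-\eps$ and only $n^{O(\log^2(1/\eps))}$ members. Our sets are level sets of a sum of low-rank Gaussian vectors with geometrically increasing weights and randomly chosen directions. The analysis removes the dependence between an optimal set and its complement one scale at a time. It moves the resulting errors to pairs of elements on the same side of this partition, where additional comonotonicity absorbs them at no cost.
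\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

Maximizing a nonnegative submodular function $f$ over all subsets of a set $V$ with $n$ elements is a basic problem of combinatorial optimization, which includes the maximum cut problem in directed and undirected graphs. Its systematic study began with \citet{FMV11}. They showed that a polynomial number of evaluations of $f$ cannot guarantee more than one half of the maximum. This factor was later attained by a randomized algorithm \citep{BFNS15} and by a deterministic one \citep{BF18}.

These algorithms are adaptive, in that each evaluation depends on the earlier answers. When evaluations are slow but can be made in parallel, the number of rounds becomes the main cost \citep{BS18,CFK19}. With randomness, one round is enough for a constant factor. Indeed, \citet{FMV11} proved that a uniformly random set $S$ satisfies
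\begin{equation}\label{eq:fmv}
\E f(S)\ge \frac{f(\varnothing)+f(A)+f(V\setminus A)+f(V)}{4}\qquad\text{for all }A\subseteq V,
\end{equation}
and hence achieves a quarter of the maximum. They also showed that no fixed family of subexponential size guarantees a larger constant, and they asked what can be done deterministically in one round. This amounts to asking for a small \emph{universal family}, that is, a list of sets which is fixed in advance and contains a good set for every $f$.

For cut functions, the support of a pairwise independent distribution is such a family \citep{L88}. General submodular functions behave differently. \citet{CUV26} found families of size $n^{o(1)}$ with factor $\Omega(\log\log n/\log n)$, and they showed that pairwise independence may yield only $O(1/\sqrt{\log n})$. The first constant factor with polynomially many sets is due to \citet{AUV26}, who obtained the factor $1/4-\eps$ with
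\begin{equation}\label{eq:auv}
n^{O(\eps^{-2}\log(1/\eps))}
\end{equation}
sets. To our knowledge, this is the best bound available. It leaves open how the number of sets must depend on the accuracy, and in particular whether the exponent has to be polynomial in $1/\eps$.

A small example shows where the exponent in \eqref{eq:auv} comes from and how one might avoid it. Take two elements $v$ and $w$, and let $f(S)=1$ if $v\in S$ and $w\notin S$, and $f(S)=0$ otherwise. If $S$ consists of the nonnegative coordinates of a centered Gaussian vector whose coordinates $v$ and $w$ have correlation $\rho$, then $\E f(S)=\arccos(\rho)/(2\pi)$. There are two ways to bring this value close to $1/4$ for all pairs.
\begin{enumerate}
\item We can use one Gaussian vector in which all correlations are at most of order $\eps$. This is the approach of \citet{AUV26}, and a comparison inequality extends the guarantee from pairs to all submodular functions. Such a vector has rank about $\eps^{-2}\log n$, and the number of sets is exponential in the rank.
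\item We can choose the covariance matrix at random, so that correlations are small only on average. For instance, if $\rho$ equals $1/2$ or $-1/2$ with equal probabilities, then the value is $(1/6+1/3)/2=1/4$. A rank of order $\log n$ is enough for this.
\end{enumerate}
The second approach is much cheaper, but cancellation on average is a statement about pairs, and the example of \citet{CUV26} shows that such statements do not control submodular functions. The interaction between $v$ and $w$ may depend on the rest of $S$, and through it on the covariance matrix that was chosen.

The aim of this paper is to make the second approach work. We obtain a distribution that satisfies \eqref{eq:fmv} up to the error $\eps\max f$ and whose support, for all large $n$, has size
\[
n^{O(\log^2(1/\eps))}.
\]
The argument relies on a slack in \eqref{eq:fmv}. This inequality survives if we make the elements of $A$ more positively dependent, or those of $V\setminus A$, even to the point of comonotonicity. Only dependence between the two sides is harmful. We show that, in our construction, the effect of this dependence can be rewritten almost entirely in terms of pairs on the same side, with coefficients that are small enough to be covered by the slack.

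Three ingredients come from earlier work. The use of the Gaussian comparison inequality for this problem and the discretization with a random threshold are due to \citet{AUV26}. Sums of independent pseudorandom vectors with geometric weights appear in the generator of \citet{K14} for polynomial threshold functions; see also the polarizing random walks of \citet{CHHL19}. The new ingredient is the decoupling inequality in Theorem \ref{th:scale}.

Section \ref{sec:prelim} collects the facts on Choquet integrals and Gaussian vectors that we need. In Section \ref{sec:schemes}, we explain the limitation of a single Gaussian vector, define our random set, and state the main result, Theorem \ref{th:main}. Section \ref{sec:dec} contains the analysis. We introduce a smoothed version of $f$ in Section \ref{sec:smooth}, average out the random directions in Section \ref{sec:mix}, and combine the scales in Section \ref{sec:scales}. Section \ref{sec:con} concludes. All proofs are in the appendices.

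\section{Preliminaries}\label{sec:prelim}

\subsection{Standard definitions and notation}

Let $V=\{1,\dots,n\}$ with $n\ge2$. A function $f:2^V\to\R$ is \emph{submodular} if $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T\subseteq V$, and it is \emph{symmetric} if $f(S)=f(V\setminus S)$ for all $S\subseteq V$. Throughout, $f$ is nonnegative and submodular, and $M=\max_S f(S)$. A family $\F\subseteq 2^V$ is \emph{universal with factor $\alpha$} if $\max_{S\in\F}f(S)\ge\alpha M$ for every such $f$. We denote the right-hand side of \eqref{eq:fmv} by $Q_A(f)$.

For a vector or a matrix, $\|\cdot\|$ is the largest absolute value of an entry. The indicator vector of $A$ is $\one_A$, and $\one=\one_V$. For $x,y\in\R^n$, we write $xy$ for the coordinatewise product and set $x^A=x\one_A$. A \emph{sign vector} is an element of $\{-1,1\}^n$. The partial derivative in coordinate $v$ is $\partial_v$, and $\partial_x=\sum_v x_v\partial_v$ for $x\in\R^n$.

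The letters $\zeta$ and $\xi$, with or without indices, denote standard Gaussian variables, and $Z$ denotes a standard Gaussian vector in $\R^n$. They are independent of each other and of everything else unless stated otherwise. The standard Gaussian distribution function $\Phi$ acts on vectors coordinatewise. Logarithms are natural, $t_+=\max\{t,0\}$, and $C$ is an absolute constant that may change from line to line.

\subsection{Threshold sets and the Choquet integral}

The \emph{Choquet integral} \citep{C54}, or Lov\'asz extension, of $f$ is
\[
\hat f(p)=\int_0^1 f(\{v:p_v\ge t\})\,\dd t,\qquad p\in[0,1]^n.
\]
It is the expected value of $f$ when the elements are included with probabilities $p_v$ in a comonotonic way. By \citet{E70} and \citet{L83},
\begin{equation}\label{eq:base}
\hat f(p)=f(\varnothing)+\max_{\gamma\in\mathcal B}\sum_v\gamma_vp_v,
\end{equation}
where $\mathcal B$ is the set of $\gamma\in\R^n$ such that $\sum_{v\in S}\gamma_v\le f(S)-f(\varnothing)$ for all $S$, with equality for $S=V$. It follows that $\E f(S)\ge\hat f(p)$ for every random set $S$ with inclusion probabilities $p$. Applying this to each side of a partition gives the following form of \eqref{eq:fmv}.

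\begin{proposition}\label{prop:corner}
Let $A\subseteq V$, and let $S$ be a random set containing each element with probability $1/2$. If $S\cap A$ and $S\setminus A$ are independent, then $\E f(S)\ge Q_A(f)$.
\end{proposition}

We generate sets from real vectors by thresholding. For $x\in\R^n$ and $\tau>0$, let
\[
g(x)=f(\{v:x_v\ge0\})\qquad\text{and}\qquad g_\tau(x)=\E g(x+\tau\zeta\one).
\]
Note that $g(tx)=g(x)$ for $t>0$, and that $g_\tau(x)=\hat f(\Phi(x/\tau))$. A random threshold makes the value stable under small perturbations. Part (ii) below is a version of the discretization lemma of \citet{AUV26}.

\begin{proposition}\label{prop:threshold}
Let $\tau>0$ and $x,y\in\R^n$.
\begin{enumerate}[(i)]
\item It holds that $|g_\tau(x)-g_\tau(y)|\le M\|x-y\|/\tau$.
\item If $D$ is a random vector with $\E D=0$ and $\E D_v^2\le\delta^2$ for all $v$, then $\E g_\tau(x+D)\ge g_\tau(x)-M\delta^2/\tau^2$.
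\end{enumerate}
\end{proposition}

\subsection{Gaussian comparison}

For a positive semidefinite matrix $\Gamma$, let $X_\Gamma$ be a centered Gaussian vector with covariance $\Gamma$. We use the classical interpolation formula \citep{P58,S62}: if $h:\R^n\to\R$ has bounded derivatives of all orders and $t\mapsto\Gamma(t)$ is an affine path of positive semidefinite matrices, then
\begin{equation}\label{eq:price}
\frac{\dd}{\dd t}\E h(X_{\Gamma(t)})=\frac12\sum_{v,w}\Gamma'_{vw}(t)\,\E\,\partial_v\partial_wh(X_{\Gamma(t)}).
\end{equation}
It implies that larger covariances lead to a smaller value; see \citet{M01} and \citet{AUV26}.

\begin{proposition}\label{prop:compare}
Suppose that $\Gamma$ and $\Gamma'$ are positive semidefinite, have the same strictly positive diagonal, and satisfy $\Gamma_{vw}\le\Gamma'_{vw}$ for all $v\ne w$. Then $\E g(z+X_\Gamma)\ge\E g(z+X_{\Gamma'})$ for all $z\in\R^n$.
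\end{proposition}

\section{Two schemes for generating random sets}\label{sec:schemes}

\subsection{Rounding one Gaussian vector}

Let $\Gamma$ be a correlation matrix of rank $d$. Suppose that $\E g(X_\Gamma)\ge(1/4-\eps)M$ for all $f$. The example in the introduction gives $\arccos(\Gamma_{vw})\ge\pi/2-2\pi\eps$, and thus $\Gamma_{vw}\le2\pi\eps$, for all $v\ne w$. For fixed small $\eps$ and large $n$, the bound of \citet{KL78} on spherical codes then forces
\[
d=\Omega\left(\frac{\log n}{\eps^2\log(1/\eps)}\right).
\]
A grid for $d$ Gaussian variables has size exponential in $d$. In this sense, \eqref{eq:auv} is optimal for the scheme up to logarithmic factors in the exponent.

\subsection{Rounding a mixture at several scales}\label{sec:construct}

Our scheme uses vectors of much lower rank, whose directions are drawn from a fixed table. The table comes from the following standard fact.

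\begin{lemma}\label{lem:signs}
For every integer $K\ge1$, there are sign vectors $a_1,\dots,a_K$ such that
\[
\Big\|\frac1K\sum_{j=1}^K a_ja_j^\top-I\Big\|\le3\sqrt{\frac{\log n}{K}}.
\]
\end{lemma}

Fix $\eps\in(0,1/4)$ and a sufficiently large absolute constant $C_0\ge36$. Set
\[
\sigma^2=\frac1{32},\qquad L=\left\lceil\frac{4\log(1/\eps)}{\log(1+\sigma^2)}\right\rceil,\qquad k=\left\lceil C_0\log n+\frac{L\sqrt{\log n}}{\eps}\right\rceil,
\]
and let $m=2^R$ be the smallest power of two with $m\ge(L/\eps)^2$. We arrange the vectors given by Lemma \ref{lem:signs} for $K=km$ in a table $(a_{i,l})$ with $k$ rows and $m$ columns. We also let $a_1^*,\dots,a_k^*$ be the vectors given by the lemma for $K=k$. Define
\[
Y=\frac1{\sqrt k}\sum_{i=1}^k\xi_i\,a_{i,l_i}\qquad\text{and}\qquad Y_*=\frac1{\sqrt k}\sum_{i=1}^k\xi^*_i\,a^*_i,
\]
where the \emph{labels} $l_1,\dots,l_k$ are independent and uniform on $\{1,\dots,m\}$. Given the labels, $Y$ is a Gaussian vector of rank at most $k$, and its correlations may be far larger than $\eps$. The correlations of $Y_*$ are at most $1/2$.

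Let $Y_0,\dots,Y_{L-1}$ be independent copies of $Y$, each with its own labels, and define
\begin{equation}\label{eq:X}
X=t_0Y_*+\sigma\sum_{s=0}^{L-1}t_sY_s,\qquad\text{where }t_s=(1+\sigma^2)^{(s-L)/2}.
\end{equation}
Observe that $t_0\le\eps^2$ and $t_L=1$. The vector $X$ involves $d=(L+1)k$ Gaussian coefficients. We round each of them independently to one of its two neighbors in $\eps^2\mathbb Z$, with probabilities that preserve its mean. Let $\tilde\xi\in\R^d$ be the rounded coefficients and $\tilde X$ be the resulting vector. Our random set is
\begin{equation}\label{eq:S}
S_\eps=\{v:\tilde X_v+\eps\zeta\ge0\}\quad\text{if }\sum_{j=1}^d|\tilde\xi_j|\le\frac{2d}{\eps},\qquad\text{and}\qquad S_\eps=\varnothing\quad\text{otherwise}.
\end{equation}
Its law depends only on $n$ and $\eps$. Running the construction with a constant multiple of $\eps$ yields our main result.

\begin{theorem}\label{th:main}
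For all $n\ge2$ and $\eps\in(0,1/4)$, there is a random set $S\subseteq V$ whose support $\F$ satisfies
\begin{equation}\label{eq:size}
\log|\F|\le C\left(\log^2(1/\eps)\log n+\frac{\log^3(1/\eps)}{\eps}\sqrt{\log n}\right),
\end{equation}
such that, for every nonnegative submodular function $f$ and every $A\subseteq V$,
\[
\E f(S)\ge\frac{f(\varnothing)+f(A)+f(V\setminus A)+f(V)}{4}-\eps\max_{T\subseteq V}f(T).
\]
\end{theorem}

Taking $A$ to be a maximizer of $f$ gives the following consequence.

\begin{corollary}\label{cor:main}
The family $\F$ in Theorem \ref{th:main} is universal with factor $1/4-\eps$, and it achieves the factor $1/2-\eps$ for symmetric $f$. If $\eps^{-1}\log(1/\eps)\le\sqrt{\log n}$, then $|\F|\le n^{O(\log^2(1/\eps))}$.
\end{corollary}

For fixed $\eps$, the exponent of $n$ thus drops from $O(\eps^{-2}\log(1/\eps))$ to $O(\log^2(1/\eps))$. The accuracy may also grow with $n$. For example, $\eps=(\log n)^{-1/3}$ gives the factor $1/4-o(1)$ with $n^{O((\log\log n)^2)}$ sets, whereas the exponent in \eqref{eq:auv} is of order $(\log n)^{2/3}\log\log n$. For still smaller $\eps$, the dependence of \eqref{eq:size} on $1/\eps$ is nearly linear rather than quadratic.

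\begin{remark}
The set in Theorem \ref{th:main} is compared with the right-hand side of \eqref{eq:fmv}. We do not claim that $\E f(S)$ is close to the mean of $f$ over all subsets. \citet{AUV26} obtain that stronger property with $n^{O(\eps^{-4}\log(1/\eps))}$ sets.
\end{remark}

\section{Decoupling the two sides of a partition}\label{sec:dec}

In this section, we fix $f$ and $A$, and we write $B=V\setminus A$. Let $P$ be the set of ordered pairs $(v,w)$ with $v\ne w$ such that $v$ and $w$ are both in $A$ or both in $B$. The objects introduced below depend on $A$, and they are used only in the analysis.

\subsection{Smoothing}\label{sec:smooth}

Our target is the random vector
\[
N=\sqrt U\,Z+\sqrt{1-U}\,(\zeta_A\one_A+\zeta_B\one_B),
\]
where $U$ is uniform on $[1/4,1/2]$. It has an idiosyncratic part and a part that is comonotonic on each side. Given $U$, the two sides are independent, so $\E g(N)\ge Q_A(f)$ by Proposition \ref{prop:corner}.

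We will gradually transfer variance from the first part to the second. To keep track of this, for $\varphi>0$ and $\psi\ge0$, let
\[
G_{\varphi,\psi}(x)=\E g\big(x+\sqrt\varphi\,Z+\sqrt\psi\,(\zeta_A\one_A+\zeta_B\one_B)\big).
\]
For $\theta\in[0,\sigma^2/2]$, define
\[
h_\theta(x)=\E\, G_{U-3\sigma^2-\theta,\,1-U+\theta}(x)\qquad\text{and}\qquad\mu_\theta(x)=\sum_{(v,w)\in P}|\partial_v\partial_wh_\theta(x)|.
\]
Here $\theta$ is the variance transferred so far, and the amount $3\sigma^2$ is set aside for later use. The first index of $G$ is at least $1/8$ and the second is at least $1/2$, so $h_\theta$ has bounded derivatives of all orders. The next proposition bounds sums of these derivatives independently of $n$. The randomness of $U$ is used in part (i).

\begin{proposition}\label{prop:smooth}
For all $\theta\in[0,\sigma^2/2]$ and $x\in\R^n$, the following statements hold.
\begin{enumerate}[(i)]
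\item We have $\partial_\theta h_\theta(x)=-\mu_\theta(x)/2$ and $\mu_\theta(x)\le8M$.
\item We have
\[
\sum_{v\in A,\,w\in B}|\partial_v\partial_wh_\theta(x)|\le2M\qquad\text{and}\qquad\sum_{v\in A,\,w\in B}|\partial_{\one_A}\partial_v\partial_wh_\theta(x)|\le4M.
\]
\end{enumerate}
\end{proposition}

Fix a point $z\in\R^n$ and write $J(\Gamma,\theta)=\E h_\theta(z+X_\Gamma)$. Changes of the covariance within one side can be paid for by increasing $\theta$, as follows.

\begin{proposition}\label{prop:replace}
Let $\Gamma$ and $\Gamma'$ be positive semidefinite with the same diagonal. Suppose that $|\Gamma_{vw}-\Gamma'_{vw}|$ is at most $\rho$ on $P$ and at most $\rho'$ on $A\times B$, where $\rho,\rho'\ge0$. If $0\le\theta\le\theta+\lambda\le\sigma^2/2$, then
\[
J(\Gamma,\theta)\ge J(\Gamma',\theta+\lambda)-4M(\rho-\lambda)_+-2M\rho'.
\]
\end{proposition}

The two error terms play different roles. The first one vanishes once $\lambda\ge\rho$, so a small constant $\rho$ is harmless. The second one cannot be removed in this way, and it is the reason that a single Gaussian vector needs correlations of order $\eps$.

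\subsection{Mixing the labels}\label{sec:mix}

For $r\in\{0,\dots,R\}$, draw $2^r$ vectors from each row of the table, independently and uniformly with replacement. Let $\Sigma_r$ be the average of $aa^\top$ over the $k2^r$ vectors $a$ that are drawn. Then $\Sigma_0$ is distributed as the conditional covariance of $Y$, while $\Sigma_R$ is close to the identity. We want to pass from $\Sigma_0$ to $\Sigma_R$ without paying the second error term in Proposition \ref{prop:replace}. Define
\[
\Lambda_r(\theta)=\E\,J(\sigma^2\Sigma_r+3\sigma^2I,\theta)\qquad\text{and}\qquad\lambda_r=\frac{\sigma^2\,2^{-r/2}}{24}.
\]

\begin{proposition}\label{prop:round}
If $r<R$ and $0\le\theta\le\theta+3\lambda_r\le\sigma^2/2$, then
\[
\Lambda_r(\theta)\ge\Lambda_{r+1}(\theta+3\lambda_r)-CM\,2^{-r/2}\,\frac{\sqrt{\log n}}{k}.
\]
\end{proposition}

This is the central step. The matrix $\Sigma_r$ can be obtained from $\Sigma_{r+1}$ by pairing the vectors and keeping one vector of each pair at random. We reveal these choices through independent martingales, so that only second derivatives in the cross covariance appear. Such a derivative acts twice on $A$ and twice on $B$. Integrating by parts on $B$ leaves a second derivative on $A$, whose coefficients are sums of independent centered terms. Off the diagonal, the coefficients are of order $\sqrt{(\log n)/(k2^r)}$, and the increase in $\theta$ absorbs them. The diagonal accounts for the error term.

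\subsection{Passing through the scales}\label{sec:scales}

Since $3\sum_{r\ge0}\lambda_r<\sigma^2/2$, we can apply Proposition \ref{prop:round} for all $r<R$ in succession. This gives the decoupling inequality.

\begin{theorem}\label{th:scale}
For all $z\in\R^n$,
\[
\E g(z+\sigma Y+N)\ge\E g\big(z+\sqrt{1+\sigma^2}\,N\big)-CM\left(\frac{\sqrt{\log n}}{k}+\frac1{\sqrt m}\right).
\]
\end{theorem}

In words, a copy of $N$ can absorb a smaller copy of $Y$ and grow by a constant factor. This explains the weights in \eqref{eq:X}. The term $t_0Y_*$ supplies a first copy of $N$ at the scale $t_0$, where decoupling by a crude bound is cheap. After $L$ applications of Theorem \ref{th:scale}, it has absorbed all of $X$.

\begin{proposition}\label{prop:all}
The vector $X$ in \eqref{eq:X} satisfies $\E g_\eps(X)\ge Q_A(f)-C\eps M$.
\end{proposition}

The exponent in Corollary \ref{cor:main} can now be read off. There are $O(\log(1/\eps))$ scales, each scale has $O(\log n)$ components, and each component needs $O(\log(1/\eps))$ bits for its label and its rounded coefficient.

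\section{Conclusion}\label{sec:con}

We have shown that the number of fixed queries needed to come within $\eps$ of the optimal factor $1/4$ has an exponent that is at most polylogarithmic in $1/\eps$. The bounds on spherical codes, which govern the rounding of one Gaussian vector, therefore do not govern universal families. The reason is that the random set inequality requires independence across one unknown partition only, and the freedom within the two sides is enough to make correlations matter only on average.

We do not prove a matching lower bound. It remains open whether the exponent can be made independent of $\eps$, and whether the second term in \eqref{eq:size} can be removed. Removing it would give families of quasi-polynomial size with factor $1/4-1/n$.

\newpage
\appendix

\begin{center}
\Large Appendices: Proofs and an auxiliary result
\end{center}

Appendix \ref{app:sums} contains a maximal inequality. Appendices \ref{app:prelim}--\ref{app:dec} prove the results of the paper, section by section. The proofs in Appendix \ref{app:dec} do not use Theorem \ref{th:main}.

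\section{Sums of independent vectors}\label{app:sums}

The following lemma combines standard tools from \citet{BLM13}.

\begin{lemma}\label{lem:max}
Let $W_1,\dots,W_K$ be independent random vectors with at most $n^2$ coordinates, and let $W=\sum_jW_j$. Suppose that $\sum_j\E\|W_j\|^2\le s^2$ for some $s>0$.
\begin{enumerate}[(i)]
\item We have $\E\|W-\E W\|\le5s\sqrt{\log n}$.
\item If $\lambda\ge2\|\E W\|+10s\sqrt{\log n}$, then $\E(\|W\|-\lambda)_+\le s^2/(2\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_K$ be independent uniform signs. By symmetrization, and by the maximal inequality for sub-Gaussian variables applied conditionally on $W_1,\dots,W_K$,
\[
\E\|W-\E W\|\le2\,\E\Big\|\sum_je_jW_j\Big\|\le2\sqrt{2\log(2n^2)}\;\E\Big(\sum_j\|W_j\|^2\Big)^{1/2}\le5s\sqrt{\log n}.
\]
This proves (i). For (ii), let $\nu=\E\|W\|$. Part (i) gives $\nu\le\lambda/2$. The Efron--Stein inequality gives
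\[
\operatorname{Var}\|W\|\le\sum_j\E\big(\|W\|-\|W-W_j\|\big)^2\le s^2.
\]
Since $(t-\lambda)_+\le(t-\nu)^2/(4(\lambda-\nu))\le(t-\nu)^2/(2\lambda)$ for all $t\in\R$, the claim follows.
\end{proof}

\section{Proofs accompanying Section \ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition \ref{prop:corner}]
Write $B=V\setminus A$ and $T=S\cap B$. Given $T$, the function $T'\mapsto f(T'\cup T)$ is submodular on the subsets of $A$, and $S\cap A$ has inclusion probabilities $1/2$. The Choquet integral of this function at the constant vector $1/2$ is $(f(T)+f(A\cup T))/2$. Hence,
\[
\E f(S)\ge\tfrac12\E f(T)+\tfrac12\E f(A\cup T).
\]
The same argument on $B$ gives $\E f(T)\ge(f(\varnothing)+f(B))/2$ and $\E f(A\cup T)\ge(f(A)+f(V))/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
Let $\gamma\in\mathcal B$ and $T=\{v:\gamma_v>0\}$. Then
\[
\sum_v|\gamma_v|=2\sum_{v\in T}\gamma_v-\sum_v\gamma_v\le2f(T)-f(\varnothing)-f(V)\le2M.
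\]
By \eqref{eq:base}, $g_\tau(x)=f(\varnothing)+\max_{\gamma\in\mathcal B}\sum_v\gamma_v\Phi(x_v/\tau)$. Part (i) follows from $|\Phi'|\le1/2$. For (ii), take a maximizer $\gamma$ at $x$. Taylor's formula and $|\Phi''|\le1$ give
\[
\E g_\tau(x+D)-g_\tau(x)\ge\sum_v\gamma_v\,\E\Big[\Phi\Big(\frac{x_v+D_v}{\tau}\Big)-\Phi\Big(\frac{x_v}{\tau}\Big)\Big]\ge-\sum_v|\gamma_v|\frac{\delta^2}{2\tau^2}\ge-\frac{M\delta^2}{\tau^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $F(p)$ be the expected value of $f$ when the elements are included independently with probabilities $p_v$. Submodularity gives $\partial_v\partial_wF\le0$ for $v\ne w$. For $\varphi>0$, we have $\E g(x+\sqrt\varphi Z)=F(\Phi(x/\sqrt\varphi))$. This function of $x$ has bounded derivatives of all orders, and
\begin{equation}\label{eq:sign}
\partial_v\partial_w\,\E g(x+\sqrt\varphi Z)\le0\qquad\text{for }v\ne w.
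\end{equation}
Applying \eqref{eq:price} to the segment from $\Gamma$ to $\Gamma'$ yields $\E g(z+X_\Gamma+\sqrt\varphi Z)\ge\E g(z+X_{\Gamma'}+\sqrt\varphi Z)$. Almost surely, no coordinate of $z+X_\Gamma$ or $z+X_{\Gamma'}$ is zero. Letting $\varphi\downarrow0$ and using bounded convergence completes the proof.
\end{proof}

\section{Proofs accompanying Section \ref{sec:schemes}}\label{app:schemes}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
Choose all signs independently and uniformly. The diagonal entries of the average equal one. By Hoeffding's inequality, a given off-diagonal entry exceeds $3\sqrt{(\log n)/K}$ in absolute value with probability at most $2n^{-9/2}$. There are fewer than $n^2/2$ pairs, so some choice of signs works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first bound the value of $S_\eps$. Given the labels, we can write $X=\sum_{j=1}^d\alpha_j\xi_ja_j$ with sign vectors $a_j$ and deterministic weights $\alpha_j$. Since $\sigma^2t_s^2=t_{s+1}^2-t_s^2$, we have
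\[
\sum_{j=1}^d\alpha_j^2=t_0^2+\sigma^2\sum_{s=0}^{L-1}t_s^2=t_L^2=1.
\]
Given the labels and the coefficients, the rounding errors are independent, centered, and bounded by $\eps^2$. Thus, each coordinate of $\tilde X-X$ has conditional mean zero and conditional variance at most $\eps^4$. By Proposition \ref{prop:threshold}(ii),
\[
\E g_\eps(\tilde X)\ge\E g_\eps(X)-\eps^2M.
\]
As $\E|\tilde\xi_j|\le2$, Markov's inequality shows that the second case in \eqref{eq:S} has probability at most $\eps$. Together with Proposition \ref{prop:all}, this gives
\[
\E f(S_\eps)\ge\E g_\eps(\tilde X)-\eps M\ge Q_A(f)-C\eps M.
\]

We next count the support. There are $m^{Lk}$ choices of labels. In the first case in \eqref{eq:S}, $\tilde\xi/\eps^2$ is an integer vector whose $\ell_1$ norm is at most $q=\lfloor2d/\eps^3\rfloor$. The number of such vectors is at most
\[
2^d\binom{q+d}{d}\le\big(2e(1+2\eps^{-3})\big)^d.
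\]
Each vector $\tilde X$ has at most $n+1$ level sets, one of which is $\varnothing$. Since $\log m$ and $L$ are $O(\log(1/\eps))$, the logarithm of the size of the support is at most
\[
\log(n+1)+CLk\log(1/\eps)\le C\log^2(1/\eps)\left(\log n+\frac{\log(1/\eps)\sqrt{\log n}}{\eps}\right).
\]
Finally, take $S=S_{\eps/C_1}$ for a sufficiently large absolute constant $C_1$. This changes only the constant in the last bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $f(A)=M$, then $Q_A(f)\ge M/4$, and $Q_A(f)\ge M/2$ when $f$ is symmetric. Some member of $\F$ has value at least $\E f(S)$. Under the stated condition on $\eps$, the second term in \eqref{eq:size} is at most the first.
\end{proof}

\section{Proofs accompanying Section \ref{sec:dec}}\label{app:dec}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
The noise in $G_{\varphi,\psi}$ has covariance $\varphi I+\psi(\one_A\one_A^\top+\one_B\one_B^\top)$. Replacing $(\varphi,\psi)$ by $(\varphi-t,\psi+t)$ adds $t$ to the entries in $P$ and leaves all other entries unchanged. We apply \eqref{eq:price} after using part of the idiosyncratic variance to smooth $g$. In view of \eqref{eq:sign}, we get
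\begin{equation}\label{eq:transfer}
\frac{\dd}{\dd t}G_{\varphi-t,\psi+t}(x)=\frac12\sum_{(v,w)\in P}\partial_v\partial_wG_{\varphi-t,\psi+t}(x)\le0,
\end{equation}
where every term of the sum is nonpositive. Averaging over $U$ gives $\partial_\theta h_\theta=-\mu_\theta/2$.

Write $K(u)=G_{u-3\sigma^2-\theta,\,1-u+\theta}(x)$. This quantity depends on $u$ and $\theta$ only through $u-\theta$, and it takes values in $[0,M]$. Therefore,
\[
\mu_\theta(x)=-2\,\partial_\theta h_\theta(x)=8\int_{1/4}^{1/2}K'(u)\,\dd u=8\big(K(1/2)-K(1/4)\big)\le8M.
\]
This proves (i).

For (ii), let $G(x)=\E g(x+\sqrt\varphi Z+\sqrt{\psi_A}\,\zeta_A\one_A+\sqrt{\psi_B}\,\zeta_B\one_B)$ with $\varphi>0$, $\psi_A\ge1/4$ and $\psi_B\ge1/2$. By \eqref{eq:sign} and Gaussian integration by parts in $\zeta_A$ and $\zeta_B$,
\begin{equation}\label{eq:cross}
\sum_{v\in A,\,w\in B}|\partial_v\partial_wG(x)|=-\partial_{\one_A}\partial_{\one_B}G(x)\le\frac{M\,\E|\zeta_A\zeta_B|}{\sqrt{\psi_A\psi_B}}\le\frac{2\sqrt8}{\pi}M\le2M.
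\end{equation}
In particular, this applies to $G_{\varphi,\psi}$ when $\psi\ge1/2$. For such $\psi$, we also have $G_{\varphi,\psi}(x)=\E G(x+\zeta\one_A/2)$ with $\psi_A=\psi-1/4$ and $\psi_B=\psi$. Hence,
\[
\partial_{\one_A}\partial_v\partial_wG_{\varphi,\psi}(x)=2\,\E\big[\zeta\,\partial_v\partial_wG(x+\zeta\one_A/2)\big].
\]
By \eqref{eq:cross}, the absolute values of these terms sum to at most $4M$ over $A\times B$. Averaging both bounds over $U$ proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:replace}]
For $t\in[0,1]$, let $\Gamma(t)=\Gamma+t(\Gamma'-\Gamma)$. By \eqref{eq:price} and Proposition \ref{prop:smooth},
\[
\frac{\dd}{\dd t}J(\Gamma(t),\theta+t\lambda)\le\frac{\rho-\lambda}{2}\,\E\mu_{\theta+t\lambda}(z+X_{\Gamma(t)})+2M\rho'\le4M(\rho-\lambda)_++2M\rho'.
\]
Integrating over $t$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
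Write $K=k2^r$, $q=\sigma^2/K$ and $\lambda=\lambda_r$. Since $k\ge C_0\log n$, we have
\begin{equation}\label{eq:lambda}
\lambda\ge\frac{\sqrt{C_0}}{24}\,\sigma^2\sqrt{\frac{\log n}{K}}\qquad\text{and}\qquad\frac{\sigma^4}{K\lambda}\le\frac{2^{-r/2}}{k}.
\end{equation}

\medskip\noindent\emph{Step 1: Coupling $\Sigma_r$ and $\Sigma_{r+1}$.}
Assign $2^r$ of the indices $j\in\{1,\dots,K\}$ to each row of the table. For each $j$, draw two vectors $a_{j,1}'$ and $a_{j,-1}'$ independently and uniformly from its row. For $b\in\R^K$, let
\[
T(b)=q\sum_{j=1}^K\sum_{e=\pm1}\frac{1+eb_j}{2}\,a_{j,e}'(a_{j,e}')^\top.
\]
Then $T(0)$ is distributed as $\sigma^2\Sigma_{r+1}$. If $b^*$ is uniform on $\{-1,1\}^K$ and independent of the vectors, then $T(b^*)$ is distributed as $\sigma^2\Sigma_r$.

Let $\Theta(b)$ be the symmetric matrix that agrees with $4T(0)$ on $A\times A$ and on $B\times B$, and with $T(b)$ on $A\times B$. With $x=a'_{j,e}$, the pair $(j,e)$ contributes
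\begin{equation}\label{eq:contribution}
q\Big(2x^A(x^A)^\top+2x^B(x^B)^\top+\frac{1+eb_j}{2}\big(x^A(x^B)^\top+x^B(x^A)^\top\big)\Big)
\end{equation}
to $\Theta(b)$. Thus, $\Theta(b)$ is positive semidefinite on $[-3,3]^K$. For $b\in[-1,1]^K$, the matrix in \eqref{eq:contribution} remains positive semidefinite after subtracting $qx^B(x^B)^\top$. For such $b$, we can therefore write
\begin{equation}\label{eq:split}
X_{\Theta(b)}=X'+\sqrt q\sum_{j,e}\xi_{j,e}\,(a'_{j,e})^B,
\end{equation}
where, given $b$ and the vectors, $X'$ is Gaussian and independent of the variables $\xi_{j,e}$.

\medskip\noindent\emph{Step 2: Changing the covariance within the sides.}
Let $b$ be $0$ or $b^*$. The matrices $\Theta(b)$ and $T(b)+3\sigma^2I$ agree on the diagonal and on $A\times B$. On $P$, their difference is $W=4T(0)-T(b)$. This is a sum of $K$ independent terms, each of norm at most $3q$. Its mean is $3\sigma^2$ times the average of $aa^\top$ over the table. So, with norms taken over $P$,
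\[
\|\E W\|\le9\sigma^2\sqrt{\frac{\log n}{km}}\le9\sigma^2\sqrt{\frac{\log n}{K}}.
\]
By \eqref{eq:lambda}, Lemma \ref{lem:max}(ii) applies with $s=3\sigma^2/\sqrt K$ when $C_0$ is large, and it gives $\E(\|W\|-\lambda)_+\le C2^{-r/2}/k$. Proposition \ref{prop:replace} with $\rho=\|W\|$ and $\rho'=0$ now yields
\begin{align}
\Lambda_r(\theta)&\ge\E J(\Theta(b^*),\theta+\lambda)-CM2^{-r/2}/k,\label{eq:first}\\
\E J(\Theta(0),\theta+2\lambda)&\ge\Lambda_{r+1}(\theta+3\lambda)-CM2^{-r/2}/k.\label{eq:third}
\end{align}
It remains to compare $J(\Theta(b^*),\theta+\lambda)$ with $J(\Theta(0),\theta+2\lambda)$. For the rest of the proof, we condition on the vectors $a'_{j,e}$ and write $\Psi(b,\vartheta)=J(\Theta(b),\vartheta)$.

\medskip\noindent\emph{Step 3: Revealing $b^*$ continuously.}
Let $b_1(t),\dots,b_K(t)$ be independent standard Brownian motions, started at zero and stopped on reaching $\{-1,1\}$. Their limit is distributed as $b^*$. Let $\chi_j(t)$ be the indicator that $b_j$ has not stopped by time $t$. For a standard Brownian motion $\beta$, the process $\exp(t)\cos(\sqrt2\,\beta(t))$ is a martingale, so optional stopping gives
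\begin{equation}\label{eq:alive}
\E\chi_j(t)\le\frac{\exp(-t)}{\cos\sqrt2}\le7\exp(-t).
\end{equation}
Let $\vartheta(t)=\theta+\lambda+\lambda\exp(-t/4)$. The function $\Psi$ is smooth with bounded derivatives by \eqref{eq:price}. It\^o's formula and Proposition \ref{prop:smooth}(i) give
\begin{equation}\label{eq:ito}
\E\Psi(b^*,\theta+\lambda)-\Psi(0,\theta+2\lambda)=\int_0^\infty\big(\mathcal I(t)+\ell(t)\,\E\mu_{\vartheta(t)}(\Xi_t)\big)\,\dd t,
\end{equation}
where $\ell(t)=\lambda\exp(-t/4)/8$, $\Xi_t=z+X_{\Theta(b(t))}$, and
\[
\mathcal I(t)=\frac12\sum_j\E\Big[\chi_j(t)\,\frac{\partial^2\Psi}{\partial b_j^2}(b(t),\vartheta(t))\Big].
\]

\medskip\noindent\emph{Step 4: Moving the second derivatives to one side.}
Fix $t$ and abbreviate $h=h_{\vartheta(t)}$, $\mu=\mu_{\vartheta(t)}$, $\Xi=\Xi_t$ and $\chi_j=\chi_j(t)$. In each sum over $(j,e,e')$ below, $x$ stands for $a'_{j,e}$ and $y$ stands for $a'_{j,e'}$. By \eqref{eq:price} and \eqref{eq:contribution}, differentiating $\Psi$ in $b_j$ applies the operator $(q/2)\sum_e e\,\partial_{x^A}\partial_{x^B}$ to $h$. Therefore,
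\[
\mathcal I(t)=\frac{q^2}{8}\sum_{j,e,e'}ee'\,\E\big[\chi_j\,\partial_{x^A}\partial_{y^A}\partial_{x^B}\partial_{y^B}h(\Xi)\big].
\]
Comparing coefficients shows that
\begin{equation}\label{eq:identity}
\partial_{x^A}\partial_{y^A}=\sum_{v,w\in A,\;v\ne w}(x_v-x_w)y_w\,\partial_v\partial_w+\partial_{\one_A}\partial_{(xy)^A}.
\end{equation}
We write $\mathcal I(t)=\mathcal I_1+\mathcal I_2$ according to the two terms in \eqref{eq:identity}. Let $\delta_{ee'}$ be the Kronecker symbol. For any $H$ with bounded derivatives, \eqref{eq:split} and Gaussian integration by parts give, conditionally on $b(t)$,
\begin{align}
\sqrt q\;\E\,\partial_{y^B}H(\Xi)&=\E\big[\xi_{j,e'}H(\Xi)\big],\label{eq:parts1}\\
q\,\E\,\partial_{x^B}\partial_{y^B}H(\Xi)&=\E\big[(\xi_{j,e}\xi_{j,e'}-\delta_{ee'})H(\Xi)\big].\label{eq:parts2}
\end{align}

For $\mathcal I_1$, we use \eqref{eq:parts2} and obtain
\[
\mathcal I_1=\E\sum_{v,w\in A,\;v\ne w}W^{(1)}_{vw}\,\partial_v\partial_wh(\Xi),\qquad W^{(1)}_{vw}=\frac q8\sum_{j,e,e'}\chi_j\,ee'(\xi_{j,e}\xi_{j,e'}-\delta_{ee'})(x_v-x_w)y_w.
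\]
The contributions of different $j$ to $W^{(1)}$ are independent and centered. By \eqref{eq:alive}, the second moments of their norms sum to at most $s^2$, where $s^2=C\sigma^4\exp(-t)/K$. By \eqref{eq:lambda}, we have $\ell(t)\ge10s\sqrt{\log n}$ for all $t\ge0$ when $C_0$ is large. Using $0\le\mu\le8M$ and Lemma \ref{lem:max}(ii), we get
\begin{align*}
\mathcal I_1+\ell(t)\,\E\mu(\Xi)&\ge\E\big[(\ell(t)-\|W^{(1)}\|)\,\mu(\Xi)\big]\\
&\ge-8M\,\E\big(\|W^{(1)}\|-\ell(t)\big)_+\ge-CM\exp(-3t/4)\,\frac{2^{-r/2}}{k}.
\end{align*}
The first two inequalities hold pointwise, so the dependence between $W^{(1)}$ and $\Xi$ plays no role.

For $\mathcal I_2$, we use \eqref{eq:parts1} and obtain
\[
\mathcal I_2=\E\sum_{v\in A,\,w\in B}W^{(2)}_{vw}\,\partial_{\one_A}\partial_v\partial_wh(\Xi),\qquad W^{(2)}_{vw}=\frac{q^{3/2}}{8}\sum_{j,e,e'}\chi_j\,ee'\,\xi_{j,e'}\,x_vy_vx_w.
\]
Again, the contributions of different $j$ are independent and centered. The second moments of their norms sum to at most $Cq^3K\exp(-t)\le C\exp(-t)/K^2$. By Proposition \ref{prop:smooth}(ii) and Lemma \ref{lem:max}(i),
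\[
|\mathcal I_2|\le4M\,\E\|W^{(2)}\|\le CM\exp(-t/2)\,\frac{\sqrt{\log n}}{K}.
\]

Inserting the two estimates in \eqref{eq:ito} and averaging over the vectors gives
\[
\E J(\Theta(b^*),\theta+\lambda)\ge\E J(\Theta(0),\theta+2\lambda)-CM\,2^{-r/2}\,\frac{\sqrt{\log n}}{k}.
\]
Together with \eqref{eq:first} and \eqref{eq:third}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scale}]
The term $3\sigma^2I$ restores the variance that was set aside in $h_0$, so $\Lambda_0(0)=\E g(z+\sigma Y+N)$. Let $\theta^*=3\sum_{r<R}\lambda_r$, and note that
\[
\theta^*\le\frac{\sigma^2}{8(1-2^{-1/2})}<\frac{\sigma^2}{2}.
\]
Applying Proposition \ref{prop:round} for $r=0,\dots,R-1$ gives $\Lambda_0(0)\ge\Lambda_R(\theta^*)-CM\sqrt{\log n}/k$.

The matrix $\Sigma_R$ is a sum of $km$ independent terms of norm $1/(km)$, and its mean is the average of $aa^\top$ over the table. Lemmas \ref{lem:signs} and \ref{lem:max}(i) give
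\[
\E\|\Sigma_R-I\|\le8\sqrt{\frac{\log n}{km}}\le\frac{8}{\sqrt m}.
\]
By Proposition \ref{prop:replace} with $\lambda=0$, we get $\Lambda_R(\theta^*)\ge J(4\sigma^2I,\theta^*)-CM/\sqrt m$.

Finally, $J(4\sigma^2I,\theta^*)=\E\,G_{U+\sigma^2-\theta^*,\,1-U+\theta^*}(z)$. The two indices add up to $1+\sigma^2$. Since $U\le1/2$ and $\theta^*\le\sigma^2/2$, the second index is at most $(1+\sigma^2)(1-U)$. By \eqref{eq:transfer},
\[
J(4\sigma^2I,\theta^*)\ge\E\,G_{(1+\sigma^2)U,\,(1+\sigma^2)(1-U)}(z)=\E g\big(z+\sqrt{1+\sigma^2}\,N\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
Take $N$ independent of $X$. For $s\in\{0,\dots,L\}$, let
\[
H_s=\sigma\sum_{s'=s}^{L-1}t_{s'}Y_{s'}\qquad\text{and}\qquad E_s=\E g_\eps(H_s+t_sN),
\]
so that $X=H_0+t_0Y_*$ and $H_L=0$.

We start with the smallest scale. Let $N'=\sqrt U\,Z+\sqrt{1-U}\,\zeta_A\one$. Given $U$, this is a Gaussian vector with unit variances and covariances $1-U\ge1/2$, while $Y_*$ has unit variances and covariances at most $1/2$. Conditioning on $U$, $H_0$ and the threshold, Proposition \ref{prop:compare} gives $\E g_\eps(X)\ge\E g_\eps(H_0+t_0N')$. Moreover, $\E\|N-N'\|\le\E|\zeta_A-\zeta_B|\le2$. By Proposition \ref{prop:threshold}(i) and $t_0\le\eps^2$,
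\[
\E g_\eps(X)\ge E_0-2Mt_0/\eps\ge E_0-2\eps M.
\]

Next, let $s<L$. Since $g$ is invariant under positive scaling, we have $E_s=\E g(z+\sigma Y_s+N)$ with $z=(H_{s+1}+\eps\zeta\one)/t_s$, and $z$ is independent of $(Y_s,N)$. We apply Theorem \ref{th:scale} conditionally on $z$ and use $t_{s+1}=t_s\sqrt{1+\sigma^2}$. By the choice of $k$ and $m$,
\[
E_s\ge E_{s+1}-CM\left(\frac{\sqrt{\log n}}{k}+\frac1{\sqrt m}\right)\ge E_{s+1}-\frac{C\eps M}{L}.
\]
Summing over $s$ gives $E_0\ge E_L-C\eps M$.

It remains to remove the threshold from $E_L=\E g(N+\eps\zeta\one)$. Given $U$ and $\zeta$, the threshold shifts the Gaussian pair $\sqrt{1-U}(\zeta_A,\zeta_B)$ by $(\eps\zeta,\eps\zeta)$. The total variation distance between the pair and its shift is at most
\[
\frac{\sqrt2\,\eps|\zeta|}{\sqrt{2\pi(1-U)}}\le\eps|\zeta|.
\]
Hence, $E_L\ge\E g(N)-\eps M$. Proposition \ref{prop:corner}, applied conditionally on $U$, gives $\E g(N)\ge Q_A(f)$, and the proof is complete.
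\end{proof}

\end{document}
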